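\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
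\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Formal rigidity of unfoldings]{Formal rigidity of unfoldings of degenerate irregular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper compares the formal and the analytic classification of unfoldings of non-Fuchsian singularities of linear differential systems. The dimension and the formal type are arbitrary.

The main result is a dichotomy for versal unfoldings. If the spectral curve of the limit system is smooth above the singular point, the formal invariants are finitely many convergent germs, and they do not determine the analytic class. If it is singular, formal equivalence of unfoldings implies analytic equivalence. The Stokes data of a degenerate singularity are thus formal invariants of its versal unfolding.

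For generic unfoldings of degenerate $\fsl_2(\C)$-connections, every unimodular formal equivalence converges. Their formal normal form is a complete analytic invariant, and it can diverge in the parameter, as it does for Heun's equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a germ of a meromorphic connection of rank $n\geq2$ with a multiple pole,
\begin{equation}\label{eq:limit}
\nabla_0=\dd-A_0(x)\tfrac{\dd x}{x^{k+1}},\qquad k\geq1,\quad A_0\in\gl_n(\C\{x\}).
\end{equation}
An \emph{unfolding} of $\nabla_0$ is a germ of an analytic family of systems
\begin{equation}\label{eq:family}
P(x,\epsilon)\,\partial_xy=A(x,\epsilon)y,\qquad (x,\epsilon)\in(\C\times\C^\ell,0),
\end{equation}
with $P=x^{k+1}+P_k(\epsilon)x^k+\dots+P_0(\epsilon)$, $P_j(0)=0$ and $A(x,0)=A_0(x)$. Two families with the same $P$ and with matrices $A$, $A'$ are \emph{formally}, resp.\ \emph{analytically}, \emph{equivalent} if the equation
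\begin{equation}\label{eq:L}
\cL T:=P\,\partial_xT-A'T+TA=0
\end{equation}
has a solution in $\GL_n(\C[[x,\epsilon]])$, resp.\ in $\GL_n(\C\{x,\epsilon\})$.

The idea of explaining the Stokes phenomenon by unfolding goes back to Arnold, Bolibrukh and Ramis; see \cite{Ramis,Glutsyuk} and the survey \cite{Rousseau}. When $A_0(0)$ has simple spectrum, generic unfoldings were classified by Hurtubise, Lambert and Rousseau \cite{LR,HLR,HR}. For traceless $2\times2$ systems, Klime\v s \cite{Klimes1,Klimes2} developed a theory that allows any value of $m=\ord_0\det A_0<2k$. He obtained the formal classification for $m\leq1$ \cite[Theorem 6.1]{Klimes2}. For $m\geq2$ he left it aside and used a weaker pointwise relation in its place \cite[\S4.1]{Klimes2}.

In these works, wherever the formal classification is known, it follows the pattern familiar from individual singularities. There are finitely many formal invariants, they are analytic in $\epsilon$, and the analytic class requires Stokes data in addition. We determine exactly how far this pattern extends for versal unfoldings. Beyond that range, the formal class already determines the analytic class.

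\bigskip
Call an unfolding \emph{formally rigid} if every analytic family formally equivalent to it is analytically equivalent to it. Call it \emph{versal} if the vectors $(\partial_{\epsilon_i}P,\partial_{\epsilon_i}A)|_{\epsilon=0}$ span
\[
\C[x]_{\leq k}\ \oplus\ \gl_n(\C\{x\})\big/\cD\,\gl_n(\C\{x\}),\qquad \cD U=x^{k+1}\partial_xU-[A_0,U].
\]
This space has finite dimension \cite{Malgrange}. Hence every $\nabla_0$ has versal unfoldings, and for large $\ell$ versality is an open dense condition on first derivatives. Explicit models were studied by Kostov \cite{Kostov}. Put
\[
\chi(\lambda,x,\epsilon)=\det\big(\lambda I-A(x,\epsilon)\big).
\]
We say that $\nabla_0$ is \emph{degenerate} if its spectral curve $\{\chi(\lambda,x,0)=0\}$ is singular above the origin, that is, if $\chi=\partial_\lambda\chi=\partial_x\chi=0$ at some point $(\lambda_0,0,0)$. For traceless $2\times2$ systems this means $m\geq2$.

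\begin{theorem}\label{thm:main}
A versal unfolding of an arbitrary singularity \eqref{eq:limit} is formally rigid if and only if the singularity is degenerate.
\end{theorem}

No assumption is made on ramification, on the number of levels, or on irreducibility. In the degenerate case, the Stokes matrices of $\nabla_0$ and the monodromy of all nearby systems are therefore determined by the formal class of the family. In the non-degenerate case the formal class of any unfolding is given by $\chi\bmod P$ (Theorem~\ref{thm:smooth}).

Rigidity already occurs with far fewer parameters than versality requires.

\begin{theorem}\label{thm:few}
Let $\nabla_0$ be degenerate, and irreducible over the field of meromorphic germs. The restriction of a versal unfolding to almost every linear subspace of $\C^\ell$ of a given dimension $\ell'\geq\max\{4,k+1\}$ is formally rigid.
\end{theorem}

In the setting of \cite{Klimes2} the genericity condition is explicit and the conclusion is stronger.

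\begin{theorem}\label{thm:sl2}
Let $A=\begin{psmallmatrix}0&1\\Q(x,\epsilon)&0\end{psmallmatrix}$ with $2\leq m=\ord_0Q(x,0)<2k$, and let $P_k=0$. Suppose that
\[
\epsilon\longmapsto\big(P_0,\dots,P_{k-1},\,Q(0,\epsilon),\,\partial_xQ(0,\epsilon)\big)\in\C^{k+2}
\]
is a submersion at $0$. Then every $\hat T\in\SL_2(\C[[x,\epsilon]])$ that transforms this family into an analytic one is convergent.
\end{theorem}

We deduce that these families are classified analytically by $k+m$ formal series in $\epsilon$, which are computed by an algebraic recursion (Corollary~\ref{cor:nf}). Our method needs enough parameters to split off a degenerate double pole, and it does not decide the case of generic one-parameter families.

\bigskip
The proof of rigidity has four steps.
\begin{enumerate}[leftmargin=2\parindent]
\item A formal equivalence at the origin gives formal equivalences at almost all points of any arc through the origin in the polar divisor (\S\ref{sec:formal}). This moves the problem to the simplest degenerate double pole.
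\item At such a pole the system has a formal $2\times2$ block with a regular limit. The monodromy of this block is a formal invariant. Watson's lemma turns it into one exact identity between the monodromies of the two families (\S\ref{sec:nodal}).
\item At a nearby non-resonant double pole, comparison of the mixed solution bases of different sectors produces further identities. They force the monodromies around the two colliding poles to be conjugate (\S\ref{sec:pairs} and \S\ref{sec:nonres}).
\item Braiding the poles extends the conjugacy to the whole monodromy representation. A Fredholm argument then gives a convergent gauge transformation (\S\ref{sec:rigidity}).
\end{enumerate}
Theorem~\ref{thm:sl2}, proved in \S\ref{sec:sl2}, does not need the asymptotic analysis of steps (2) and (3).

Several ingredients come from earlier work. The mixed bases of \S\ref{sec:mixed} are a block version of those in \cite{LR,HLR}, and the comparison of sectors is related to the auto-intersection relation of \cite{LR}. Treating $\e^{c/\sqrt\epsilon}$ as an independent variable follows the confluent interpretation of the exponential torus \cite{Ramis,Klimes3}. The factorization into pseudo-reflections is the Killing--Coxeter identity, used for Stokes matrices in \cite{Boalch}. The Gevrey estimates follow the method of \cite{CRSS}. Formal rigidity in a different setting, that of non-solvable groups of germs of diffeomorphisms, is due to Cerveau and Moussu \cite{CM}.

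\section{Formal and analytic solutions of the conjugation equation}\label{sec:formal}

Consider two families \eqref{eq:family} with the same $P$. Objects attached to the second one carry a prime. Fix a disc $\sX=\{|x|<\delta\}$ and a polydisc $\sE\ni0$ such that $P,A,A'$ are holomorphic near the closure of $\sX\times\sE$ and the roots of $P$ stay in $|x|<\delta/2$. A property holds for \emph{generic} parameters if it holds outside a countable union of submanifolds of positive codimension.

A formal equivalence conjugates $A$ to $A'$ modulo $P$. By uniqueness in the Weierstrass division, it implies the analytic congruence
\begin{equation}\label{eq:chi}
\chi\equiv\chi'\pmod P.
\end{equation}
In particular, the two families have the same exponents at every simple pole.

\subsection{Reduction to finite dimension}

Let $\cB_0$ be the Banach algebra of series $\sum f_jx^j$ with $\sum|f_j|\delta^j<\infty$, and let $\cB_1=\{f:\partial_xf\in\cB_0\}$.

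\begin{lemma}\label{lem:fredholm}
Let $C\in\gl_N(\cB_0)$.
\begin{enumerate}[label=(\alph*),leftmargin=2\parindent]
\item For $\epsilon\in\sE$, the operator $P\partial_x-C:\cB_1^N\to\cB_0^N$ is Fredholm of index $-kN$.
\item If $u\in\C\{x\}^N$ and $x^{k+1}\partial_xu-Cu\in\cB_0^N$, then $u\in\cB_1^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On scalar functions, $\partial_x$ has index $1$ and multiplication by $P$ has index $-k-1$. The inclusion $\cB_1\subset\cB_0$ is compact.

(b) The equation continues $u$ to a $C^1$ function on the closed disc. Hence $u\in\cB_0^N$, and then $x^{k+1}\partial_xu\in\cB_0^N$.
\end{proof}

Thus \eqref{eq:L} defines a holomorphic family of Fredholm operators $\cL_\epsilon$. Near $\epsilon=0$, after composition on both sides with holomorphic families of isomorphisms, $\cL_\epsilon$ is the direct sum of an identity and of a finite holomorphic matrix $K(\epsilon)$. So
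\begin{equation}\label{eq:LS}
\ker\cL_\epsilon=\iota_\epsilon\big(\ker K(\epsilon)\big),
\end{equation}
where $\iota_\epsilon$ is a holomorphic family of injective linear maps into $\gl_n(\cB_1)$. The same description holds for solutions in $\gl_n(\cB_1)[[\epsilon]]$.

\begin{lemma}\label{lem:regular}
If $n=2$, $k=1$ and $\nabla_0$ is degenerate, every unfolding of $\nabla_0$ is formally rigid.
\end{lemma}

\begin{proof}
Let $\hat T=\sum T_\alpha(x)\epsilon^\alpha$ be a formal equivalence, and subtract $\lambda_0I$ from $A$ and $A'$. Either $A_0(0)=0$, or in a suitable basis $A_0(0)=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$ and $(A_0)_{21}=O(x^2)$. In the latter case the shearing $\diag(1,x)$ makes the system Fuchsian. So $\nabla_0$ is regular, and the same holds for $\nabla_0'$ and for $\cL_0$.

Formal solutions of a regular system with a convergent right-hand side converge. By induction on $|\alpha|$ and Lemma~\ref{lem:fredholm}(b), all $T_\alpha$ lie in $\gl_n(\cB_1)$. Thus $\hat T=\iota_\epsilon\hat v$ with $K\hat v=0$. Since $\C[[\epsilon]]$ is flat over $\C\{\epsilon\}$, there is a convergent $v$ with $Kv=0$ and $v(0)=\hat v(0)$. Then $\iota_\epsilon v$ is an analytic equivalence.
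\end{proof}

\begin{lemma}\label{lem:intertwiner}
Assume \eqref{eq:chi}. Suppose that for generic $\epsilon$ the roots of $P$ are simple, the local monodromies have simple spectra, and the two monodromy representations on $\sX$ are conjugate. Then \eqref{eq:L} has a convergent solution $T$ such that $\{\epsilon:T(\cdot,\epsilon)=0\}$ has codimension at least $2$. Moreover, $\det T$ is the product of a unit and of a germ $\Delta(\epsilon)$, possibly zero.
\end{lemma}

\begin{proof}
Fix a generic $\epsilon$, and choose fundamental solutions $Y,Y'$ with the same monodromy matrices. The exponents at each pole agree and are distinct modulo $\Z$, so $Y'Y^{-1}$ is holomorphic near the closed disc. Hence $\ker K(\epsilon)\neq0$ for generic $\epsilon$. Choose a non-zero solution $v$ of $Kv=0$ with coprime entries in $\C\{\epsilon\}$, and put $T=\iota_\epsilon v$. Finally, $P\,\partial_x\det T=(\tr A'-\tr A)\det T$, and $P$ divides $\tr A'-\tr A$.
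\end{proof}

\subsection{Propagation along the polar divisor}

\begin{proposition}\label{prop:propagation}
Suppose the two families are formally equivalent at the origin. Let $z$ be a holomorphic map from a disc to $\{P=0\}\subset\sX\times\sE$ with $z(0)=(0,0)$. Then for all but countably many $\tau$, the equation \eqref{eq:L} has an invertible formal power series solution centered at $z(\tau)$.
\end{proposition}

\begin{proof}
The operator $\cL$ preserves multiples of $P^N$. By Weierstrass division it induces an endomorphism of a free $\cO_\sE$-module of finite rank, namely $\gl_n(\cO_\sE[x]/P^N)$. Its kernel $\mathcal K_N$ is a coherent sheaf on $\sE$.

By flatness, the class of the formal equivalence $\hat T$ is a $\C[[\epsilon]]$-linear combination of elements of the stalk $\mathcal K_{N,0}$. By Cartan's Theorem A, this stalk is generated by sections over $\sE$. Replacing the formal coefficients by their constant terms, we get a matrix $T_N$, holomorphic on the \emph{fixed} domain $\sX\times\sE$, such that
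\[
\cL T_N\equiv0\pmod{P^N},\qquad T_N(0,0)=\hat T(0,0).
\]
Outside a countable set of $\tau$, all the matrices $T_N(z(\tau))$ are invertible.

Fix such a $\tau$ and let $\mathfrak m$ be the maximal ideal at $z(\tau)$. Since $P\in\mathfrak m$, the operator $\cL$ acts on $\gl_n(\cO/\mathfrak m^N)$, with a finite-dimensional kernel $V_N$ containing the class of $T_N$. By the Mittag-Leffler property, the image of $\varprojlim V_N$ in $V_1$ equals the image of $V_N$ for large $N$. It therefore contains an invertible matrix.
\end{proof}

\section{Pairs of monodromy operators}\label{sec:pairs}

This section contains the linear algebra needed later.

\subsection{Mixed bases and pseudo-reflections}

A \emph{labelled pair} is a pair $(M_+,M_-)\in\GL_n(\C)^2$ with simple spectra, together with numberings of the two spectra. Write the eigenvalues of $M_+$ as $\mu_i$ and those of $M_-$ as $d_i/\mu_i$. Let $E_i^\pm$ be the eigenlines. A total order $\prec$ on the indices defines two flags,
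\begin{equation}\label{eq:flags}
E^+_{\preceq i}=\bigoplus_{j\preceq i}E_j^+,\qquad E^-_{\succeq i}=\bigoplus_{j\succeq i}E_j^-.
\end{equation}
When they are opposite, choose a \emph{mixed basis} $e_i\in E^+_{\preceq i}\cap E^-_{\succeq i}$. In this basis $M_+$ is upper triangular and $M_-$ is lower triangular with respect to $\prec$. So there is a unique matrix $a$ with $a_{ii}=d_i-1$ whose strictly upper and lower parts $a_\pm$ satisfy
\begin{equation}\label{eq:a}
M_+=(I-a_+)^{-1}\mu,\qquad M_-=\mu^{-1}(d+a_-).
\end{equation}
Here $\mu=\diag(\mu_i)$ and $d=\diag(d_i)$. Define linear forms $\alpha_i$ by $\alpha_i(e_j)=a_{ij}$, and put $r_i=I+e_i\alpha_i$. Then $\det r_i=d_i$ and
\begin{equation}\label{eq:killing}
M_+M_-=\prod\nolimits_i r_i,
\end{equation}
with the factors in increasing order. Indeed, each $r_i$ changes only the $i$-th coordinate, so the image $\tilde v$ of a vector $v$ under the product satisfies $\tilde v=(d+a_-)v+a_+\tilde v$.

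The cyclic products
\[
h_{ij}=a_{ij}a_{ji},\qquad c_{ijl}=a_{ij}a_{jl}a_{li}
\]
do not depend on the scaling of the basis. Given $d$, knowing the traces of all words in $r_i^{\pm1},r_j^{\pm1}$ is equivalent to knowing $h_{ij}$. For three indices, it is equivalent to knowing the three $h$'s together with $c_{ijl}$ and $c_{ilj}$.

\subsection{Change of order}

\begin{lemma}\label{lem:swap}
Let $j$ immediately precede $l$, and mark by a tilde the data of the order in which $j$ and $l$ are exchanged. Assume that the flags are opposite for both orders. Put
\[
q=\mu_j/\mu_l,\qquad D(q)=(1-q)(d_lq-d_j)+q\,h_{jl}.
\]
Then $\tilde r_i=r_i$ for $i\neq j,l$, $\ \tilde r_l\tilde r_j=r_jr_l$, and
\begin{equation}\label{eq:swap}
\tilde r_j=I+\frac{\big((d_lq-d_j)e_j-qa_{lj}e_l\big)\big((1-q)\alpha_j-qa_{jl}\alpha_l\big)}{D(q)}.
\end{equation}
\end{lemma}

\begin{proof}
The lines $\C e_i$ with $i\neq j,l$ and the plane $\Pi=\langle e_j,e_l\rangle$ are the same for both orders. The vectors $\tilde e_l$ and $\tilde e_j$ are eigenvectors of the diagonal blocks of $M_+$ and $M_-$ on $\Pi$, with eigenvalues $\mu_l$ and $d_j/\mu_j$. By \eqref{eq:a} we may take
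\[
\tilde e_l=a_{jl}e_j+(1-q)e_l,\qquad \tilde e_j=(d_lq-d_j)e_j-qa_{lj}e_l .
\]

Given a decomposition $\C^n=V_1\oplus\dots\oplus V_p$, an invertible operator has at most one factorization $R_1\cdots R_p$ with $\operatorname{Im}(R_i-I)\subset V_i$. Indeed, $R_p$ agrees with the product modulo $V_1\oplus\dots\oplus V_{p-1}$ and with $I$ modulo $V_p$, and one concludes by induction. Applied to \eqref{eq:killing}, this gives the first two claims.

The linear form on $\Pi$ with $e_j\mapsto1-q$ and $e_l\mapsto-a_{jl}$ kills $\tilde e_l$ and sends $\tilde e_j$ to $D(q)$. Apply it to
\[
\tilde r_l\tilde r_j-I=r_jr_l-I=e_j(\alpha_j+a_{jl}\alpha_l)+e_l\alpha_l .
\]
This gives $D(q)\tilde\alpha_j=(1-q)\alpha_j-qa_{jl}\alpha_l$.
\end{proof}

With $a$ fixed, these formulas define a tuple $\tilde r(q)$ that is rational in an indeterminate $q$. Its members and their inverses have denominator $D(q)$, up to powers of the $d_i$. Its values at $0$ and $\infty$ are the two Hurwitz moves:
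\begin{equation}\label{eq:hurwitz}
(\tilde r_l,\tilde r_j)\big|_{q=0}=(r_jr_lr_j^{-1},\,r_j),\qquad
(\tilde r_l,\tilde r_j)\big|_{q=\infty}=(r_l,\,r_l^{-1}r_jr_l).
\end{equation}
For $i\neq j,l$, formula \eqref{eq:swap} gives $\tilde h_{ij}(q)=H(q)/D(q)$, where
\begin{equation}\label{eq:H}
\begin{split}
H(q)&=\big((d_lq-d_j)a_{ij}-qa_{il}a_{lj}\big)\big((1-q)a_{ji}-qa_{jl}a_{li}\big)\\
&=(d_lq-d_j)(1-q)h_{ij}-q(d_lq-d_j)c_{ijl}-q(1-q)c_{ilj}+q^2h_{il}h_{jl}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:U}
There is a non-empty Zariski open set $\cU\subset\GL_n(\C)^2$, invariant under conjugation and under exchange of the factors, whose elements have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2\parindent]
\item The spectra are simple. For every labelling and every order, the flags are opposite, the $d_i$ are distinct, all $h_{ij}$ are non-zero, and each $H$ in \eqref{eq:H} is coprime to the corresponding $D$.
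\item With $g=M_+M_-$, the matrices $g^NM_-^pg^{-N}$, $N,p\in\Z$, span $\gl_n(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Labelled pairs form an irreducible variety, finite over the set of pairs with simple spectra. The conditions are open, so it suffices to satisfy each one separately.

For (a), the data $a,\mu$ in \eqref{eq:a} can be chosen freely. The two roots of $H$ move with $a_{il}$ and $a_{li}$, which do not occur in $D$.

For (b), take $g$ diagonal with pairwise distinct ratios $g_i/g_j$, $i\neq j$. Take $M_-$ with non-zero entries and close to a diagonal matrix with simple spectrum. The span is invariant under conjugation by $g$. It therefore contains all off-diagonal matrix units and the diagonal parts of the $M_-^p$, and the latter span the diagonal matrices.
\end{proof}

\section{Confluence of two poles}\label{sec:two}

In this section we study one-parameter germs
\begin{equation}\label{eq:two}
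(x^2-t^2)\,\partial_xy=A(x,t)y .
\end{equation}
Join $t$ to $-t$ by a simple arc in a small disc, and take a base point on the arc. Let $M_\pm$ be the parallel transports along the positive loops that follow the arc and encircle $\pm t$. All such arcs are isotopic, so the pair $(M_+,M_-)$ is well defined up to conjugation.

\subsection{Mixed bases on large sectors}\label{sec:mixed}

Let $\lambda_p$ be the distinct eigenvalues of $A(0,0)$. The eigenvalues of $A(\pm t,t)$, and with them the exponents at $\pm t$, split into clusters indexed by $p$. For $t\neq0$ outside a discrete set, exponents at the same pole from different clusters are distinct modulo $\Z$. Then $M_\pm$ has spectral subspaces $E_p^\pm$, which depend meromorphically on $t$.

Let $\varphi$ be a direction for which the numbers $\Re(\e^{\ii\varphi}\lambda_p)$ are distinct. Order the clusters by decreasing value of these numbers, and form the flags \eqref{eq:flags}. When they are opposite, they define a splitting $\bigoplus V_p$, with $V_p=E^+_{\preceq p}\cap E^-_{\succeq p}$. We then write
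\[
M_+=U_+M_+^\gr,\qquad M_-=M_-^\gr U_-,
\]
where the $M_\pm^\gr$ are block diagonal and $U_+$, $U_-$ are block upper, resp.\ lower, unipotent.

We use the following standard dichotomy estimate, with Euclidean operator norms.

\begin{lemma}\label{lem:dichotomy}
Consider $\dot y=(\Lambda+R(s))y$ on $s\leq0$, where $\Lambda=\Lambda_1\oplus\Lambda_2$ is constant and diagonal. Suppose that the real parts of the diagonal entries are $\geq\kappa+g/2$ in $\Lambda_1$ and $\leq\kappa-g/2$ in $\Lambda_2$. Suppose that $\|R\|\leq g/8$, and that the two off-diagonal blocks of $R$ have norm at most $\eta\leq g/8$. Then there is a space of solutions of the form $\{y_2=X(s)y_1\}$ with $\|X\|\leq2\eta/g$. Its elements are $O(\e^{\kappa s})$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
The graph is invariant if
\[
X(s)=\int_{-\infty}^s\e^{(s-v)\Lambda_2}\big(R_{21}+R_{22}X-XR_{11}-XR_{12}X\big)(v)\,\e^{-(s-v)\Lambda_1}\,\dd v .
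\]
The two exponentials contribute a factor of at most $\e^{-g(s-v)}$, so the right side is a contraction of the ball $\|X\|\leq2\eta/g$. On the graph, $\dot y_1=(\Lambda_1+R_{11}+R_{12}X)y_1$, and the perturbation of $\Lambda_1$ has norm at most $g/4$.
\end{proof}

We shall apply this to half-lines ending at the Fuchsian point $x=t$, with $\Lambda_1$ corresponding to the clusters $\preceq p$. In that situation \emph{the graph is $E^+_{\preceq p}$}. Indeed, by the Frobenius theory the growth rates of the solutions in $E^+_{p'}$ are the real parts of the eigenvalues of $\Lambda+R(-\infty)$ in the cluster $p'$. These lie within $g/8$ of the corresponding entries of $\Lambda$. So no solution outside $E^+_{\preceq p}$ is $O(\e^{\kappa s})$, and the dimensions agree. Reversing $s$ gives the same statement for $E^-_{\succeq p}$.

\begin{lemma}\label{lem:bounded}
There is a sector $\sS$ of opening greater than $\pi$, bisected by $\arg t=-\varphi$, on which the flags are opposite whenever they are defined. In a suitable basis adapted to the splitting, the matrices $U_\pm$ and $(M_+^\gr M_-^\gr)^{\pm1}$ extend to bounded holomorphic functions on $\sS$.
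\end{lemma}

\begin{proof}
After a constant conjugation, $A(0,0)$ is as close as we wish to its diagonal semisimple part. Put $x=-t\coth(tu)$, so that the system becomes $\partial_uy=Ay$. This substitution has period $\omega=\pi\ii/t$, and
\[
|x|\leq|t|+C/\operatorname{dist}(u,\omega\Z)
\]
with an absolute constant $C$.

Choose $0<\beta<\pi/6$ such that all directions $\psi$ with $|\psi-\varphi|\leq2\beta$ define the same order. Let $\sS$ be the sector $|\arg t+\varphi|<\frac\pi2+\beta$, with a radius to be chosen. For each $t\in\sS$ there is such a $\psi$ with $|\arg t+\psi|\leq\frac\pi2-\beta$. Fix a large $L$ and consider the line
\[
u=u_0+\e^{\ii\psi}s,\quad s\in\R,\qquad u_0=\ii L\e^{\ii\varphi}.
\]
Its distance from $0$ is at least $L/2$. Its distance from $\omega\Z\smallsetminus\{0\}$ is at least $\pi\sin\beta/|t|-L$, which exceeds $L$ if the radius of $\sS$ is small. Its image is a simple arc from $t$ to $-t$, along which $A$ is uniformly close to $A(0,0)$.

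By Lemma~\ref{lem:dichotomy}, the two flags at $u_0$ are uniformly close to the two opposite coordinate flags. So they are opposite, and each $V_p$ is a graph of small norm over a coordinate subspace. These graphs give a basis which is meromorphic in $t$ and bounded, with bounded inverse. It is therefore holomorphic on $\sS$.

The loop defining $M_+M_-$ lifts to a loop homotopic to the circle $|u|=L$, run clockwise from $u_0$. Hence $M_+M_-=U_+(M_+^\gr M_-^\gr)U_-$ is bounded. Let $\sigma_p(x,t)$ be the sum of the eigenvalues of $A(x,t)$ in the cluster $p$. The $p$-th block of $M_+^\gr M_-^\gr$ has determinant
\[
\exp\big(\pi\ii\,(\sigma_p(t,t)-\sigma_p(-t,t))/t\big),
\]
which is a holomorphic unit at $t=0$. These determinants are the only denominators in the block Gauss decomposition of $M_+M_-$. So its three factors are bounded, as is the inverse of the middle one.
\end{proof}

\begin{lemma}\label{lem:watson}
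Let $\sS$ be a sector of opening greater than $\pi$.
\begin{enumerate}[label=(\alph*),leftmargin=2\parindent]
\item A bounded holomorphic function on $\sS$ that is $O(\e^{-c/|t|})$, $c>0$, along one interior ray vanishes identically.
\item A function $q=\e^{\gamma/t+O(1)}$ with $\gamma\neq0$ satisfies no non-zero polynomial equation with bounded holomorphic coefficients on $\sS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Phragm\'en--Lindel\"of principle the function is exponentially small on every closed subsector. Watson's lemma \cite{Balser} applies.

(b) Some interior ray has $\Re(\gamma/t)>0$. Along it the leading coefficient is exponentially small, so it vanishes by (a).
\end{proof}

\subsection{Nodal poles}\label{sec:nodal}

\begin{definition}
A double pole is \emph{nodal} if its leading matrix has one Jordan block of size $2$, all its other eigenvalues are simple, and the spectral curve is singular at the point given by the double eigenvalue. No condition is imposed on the type of this curve singularity.
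\end{definition}

Suppose that \eqref{eq:two} has a nodal pole at $t=0$, and label the double cluster by $p=0$. Fix $\varphi$, and let $F(t)$ be the trace of the block of $M_+^\gr M_-^\gr$ on $V_0$.

\begin{proposition}\label{prop:nodal}
Let two families \eqref{eq:two}, with $A$ and $A'$ even in $t$, be formally equivalent and have nodal poles at $t=0$. Then $F=F'$.
\end{proposition}

\begin{proof}
We show that $F-F'$ is exponentially small along $\arg t=-\varphi$. Lemmas~\ref{lem:bounded} and \ref{lem:watson}(a) then finish the proof. Subtracting a constant scalar from $A$ and $A'$ does not change $F$ or $F'$, so assume $\lambda_0=0$.

\smallskip
\emph{Step 1: rescaling.}
Apply a gauge transformation depending on $x$ only, whose matrix block diagonalizes $A(x,0)$. The system matrix is then block diagonal modulo $(x^2,t^2)$. Its $2\times2$ block can be taken equal to $\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$ at the origin. Since the spectral curve is singular, the lower left entry of this block lies in $(x^2,t^2)$. Put $x=tz$, and divide the second coordinate of the block by $t$. The system becomes
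\begin{equation}\label{eq:rescaled}
\vartheta y=\big(t^{-1}\Lambda+B(z,t)\big)y,\qquad \vartheta=(z^2-1)\partial_z,\quad \Lambda=\bigoplus\lambda_pI,
\end{equation}
with $B$ holomorphic for $|z|\leq4$ and small $t$.

\smallskip
\emph{Step 2: a formal invariant.}
Let the superscripts $\mathrm d$ and $\mathrm o$ denote block diagonal and off-diagonal parts. There is a unique off-diagonal series $\hat X=\sum_{j\geq1}X_j(z)t^j$ such that the substitution $y=(I+\hat X)\tilde y$ replaces $B$ by a block diagonal series $\hat C$. It is determined by
\begin{equation}\label{eq:X}
\hat C=\big(B(I+\hat X)\big)^{\mathrm d},\qquad
[\Lambda,\hat X]=t\Big(\vartheta\hat X+\hat X\hat C-\big(B(I+\hat X)\big)^{\mathrm o}\Big).
\end{equation}
Let $\hat f\in\C[[t]]$ be the trace of the monodromy of the $2\times2$ system $\vartheta y=\hat C_{00}y$ around both points $z=\pm1$.

The given formal equivalence becomes an invertible matrix over $\cO(\{|z|<4\})((t))$ that intertwines $t^{-1}\Lambda+\hat C$ and $t^{-1}\Lambda+\hat C'$. Its off-diagonal blocks vanish, as one sees from their terms of lowest order in $t$. So the monodromies of the $2\times2$ blocks are conjugate over $\C((t))$, and
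\begin{equation}\label{eq:fhat}
\hat f=\hat f' .
\end{equation}

\smallskip
\emph{Step 3: truncation.}
The Nagumo norms $\|f\|_j=\sup_{|z|<4}(4-|z|)^j\|f(z)\|$ satisfy
\[
\|f_1f_2\|_{i+j}\leq\|f_1\|_i\|f_2\|_j,\qquad \|\partial_zf\|_{j+1}\leq\e(j+1)\|f\|_j,\qquad \|f\|_{j+1}\leq4\|f\|_j .
\]
Write $B=\sum B_jt^j$, and put $G=\sum\|X_j\|_jt^j/j!$ and $b=\sum\|B_j\|_jt^j/j!$. By \eqref{eq:X}, $G$ is majorized coefficientwise by $K_0t\big(G+b(1+G)^2\big)$ for some constant $K_0$. Since $b$ converges, so does $G$. Hence $X_j$ and $\partial_zX_j$ are bounded by $K_1^jj!$ on $|z|\leq2$.

Let $X^{[N]}=\sum_{j\leq N}X_jt^j$. For $j\leq N$ we have $j!\leq N^{j-1}$. So for a small fixed $c>0$, both $X^{[N]}$ and $\partial_zX^{[N]}$ are $O(|t|)$ on $|z|\leq2$, $|t|\leq c/N$, uniformly in $N$. The substitution $y=(I+X^{[N]})\tilde y$ replaces $B$ by
\[
B^{[N]}=(I+X^{[N]})^{-1}\big(t^{-1}[\Lambda,X^{[N]}]+B(I+X^{[N]})-\vartheta X^{[N]}\big).
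\]
This matrix is uniformly bounded on the same domain, and $B^{[N]}\equiv\hat C\pmod{t^N}$.

Define $f_N(t)$ like $\hat f$, using the system $\vartheta y=B^{[N]}_{00}y$. It is uniformly bounded on $|t|\leq c/N$ and congruent to $\hat f$ modulo $t^N$. The Schwarz lemma and \eqref{eq:fhat} give
\begin{equation}\label{eq:small}
(B^{[N]})^{\mathrm o}=O(2^{-N}),\qquad f_N-f_N'=O(2^{-N})\qquad\text{for }|t|\leq\tfrac c{2N}.
\end{equation}

\smallskip
\emph{Step 4: comparison with $F$.}
Let $\arg t=-\varphi$ and $N=\lfloor c/(2|t|)\rfloor$, and discard the discrete set of $t$ where the flags are undefined. Put $z=-\coth w$, so that $\vartheta=\partial_w$, and take the base point $w_0=\pi\ii/2$. The loop around $z=1$ lifts to the broken line through $w_0$, $w_0-1$, $w_0-1+\pi\ii$, $w_0+\pi\ii$. The leftward horizontal half-line from each of its points stays in $|z|\leq\coth1<2$. By Lemma~\ref{lem:dichotomy} and \eqref{eq:small}, along this path every $E^+_{\preceq p}$ is a graph of norm $O(2^{-N})$ over the corresponding coordinate subspace.

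Write $y=(y_\prec,y_0,y_\succ)$, and let $y_0=Zy_\prec$ on $E^+_{\prec0}$. Then $\xi=y_0-Zy_\prec$ is a coordinate on $E^+_{\preceq0}/E^+_{\prec0}$. The induced equation can be computed at each point on the representative with $y_\prec=0$. For this representative, $y_\succ$ and $\partial_wy_\prec$ are $O(2^{-N})\xi$, and the derivative of $Z$ does not contribute. As $\lambda_0=0$, we get
\[
\partial_w\xi=\big(B^{[N]}_{00}+O(2^{-N})\big)\xi .
\]
The same holds for $E^-_{\succeq0}/E^-_{\succ0}$ along the loop around $z=-1$. On $V_0$ at $w_0$, both quotient coordinates agree with $y_0$ up to $O(2^{-N})$. The paths have fixed length, so $F=f_N+O(2^{-N})$. The same holds for the second family, and \eqref{eq:small} gives $F-F'=O(2^{-c/(2|t|)})$.
\end{proof}

\subsection{Non-resonant poles}\label{sec:nonres}

Say that $\lambda_1,\dots,\lambda_n\in\C$ are in \emph{general position} if they are distinct and no two differences $\lambda_i-\lambda_j$, taken over distinct unordered pairs, are $\R$-proportional. Suppose the eigenvalues of $A(0,0)$ in \eqref{eq:two} are in general position. As $\varphi$ turns, the order of \S\ref{sec:mixed} changes by exchanges of two adjacent indices, and every pair of indices is exchanged at some moment. Call the orders so obtained \emph{admissible}.

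Each admissible order defines functions $h_{ij}(t)$ and $c_{ijl}(t)$. They are rational invariants of the labelled pair, so they are meromorphic on a punctured disc. On the sector of that order, Lemma~\ref{lem:bounded} shows that $a$ and $d^{-1}$ are bounded and holomorphic.

\begin{proposition}\label{prop:nonres}
Consider two such families with the same exponents. Suppose that $(M_+,M_-)\in\cU$ for generic $t$, and that $h_{12}=h_{12}'$ for one admissible order. Then $(M_+,M_-)$ and $(M_+',M_-')$ are conjugate for generic $t$.
\end{proposition}

\begin{proof}
Both families have the same $\mu$ and $d$. Call a set $J$ of indices \emph{matched} for an admissible order if $\tr w(r)=\tr w(r')$, identically in $t$, for every word $w$ in the $r_i^{\pm1}$, $i\in J$.

Consider two adjacent admissible orders, related as in Lemma~\ref{lem:swap}. We claim that for every word $w$,
\begin{equation}\label{eq:principle}
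\tr w(\tilde r)=\tr w(\tilde r')\quad\Longrightarrow\quad \tr w(\tilde r(q))=\tr w(\tilde r'(q))\ \text{ for an indeterminate }q.
\end{equation}
Indeed, the left identity holds on the punctured disc, and so on the sector $\sS$ of the order without tilde. After multiplication by a power of $DD'$, it is a polynomial equation with bounded holomorphic coefficients on $\sS$ for the function
\[
\mu_j/\mu_l=\exp\big(\pi\ii(\lambda_j-\lambda_l)/t+O(1)\big).
\]
By Lemma~\ref{lem:watson}(b) its coefficients vanish.

\smallskip
\emph{Being matched does not depend on the order.}
Let $J$ be matched for the order with tilde. Use \eqref{eq:principle} and \eqref{eq:hurwitz}. If $l\notin J$, put $q=0$; if $j\notin J$, put $q=\infty$. In both cases $\tilde r_i(q)=r_i$ for all $i\in J$. If $j,l\in J$, either value expresses the $r_i$, $i\in J$, as fixed words in the $\tilde r_i(q)$, $i\in J$. So $J$ is matched for the adjacent order, and hence for all admissible orders.

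\smallskip
\emph{All pairs are matched.}
Let $\{i,j\}$ be matched and let $l\neq i,j$. Choose adjacent orders as in Lemma~\ref{lem:swap} for $j$ and $l$. By \eqref{eq:principle}, $H/D=H'/D'$. For generic $t$ the first fraction is reduced. Both denominators are quadratic with constant term $-d_j$, so $D=D'$. This means $h_{jl}=h'_{jl}$, so $\{j,l\}$ is matched. Starting from $\{1,2\}$, we reach every pair.

\smallskip
\emph{All triples are matched.}
For any distinct $i,j,l$ we now have $H=H'$, and all the $h$'s in \eqref{eq:H} agree. Evaluate at $q=1$ and at $q=d_j/d_l$. Since $d_j\neq d_l$, we get $c_{ijl}=c'_{ijl}$ and $c_{ilj}=c'_{ilj}$.

\smallskip
Finally, fix an order and a generic $t$, and rescale both mixed bases so that $a_{1j}=a'_{1j}=1$ for $j\neq1$. Then $a_{j1}=h_{1j}$, and $a_{ij}=c_{1ij}/h_{1j}$ for distinct $i,j\neq1$. Hence $a=a'$, and \eqref{eq:a} concludes the proof.
\end{proof}

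\section{Formal rigidity}\label{sec:rigidity}

Let $\sE^\circ\subset\sE$ be the set where $P$ has simple roots. A standard system of loops around the roots, based at $x=\delta$, can be transported over the universal cover $\tilde\sE$ of $\sE^\circ$. It gives holomorphic monodromy matrices $M_1,\dots,M_{k+1}$ on $\tilde\sE$.

If $\epsilon\mapsto(P_0,\dots,P_k)$ is a submersion, then $\pi_1(\sE^\circ)$ maps onto the braid group, because every braid can be scaled into a small disc. In that case, \emph{an analytic identity in the $M_i$ and $M_i'$ that holds on an open subset of $\tilde\sE$ holds everywhere, and remains true after any Hurwitz moves applied to both tuples}.

\subsection{Properties of versal unfoldings}

\begin{proposition}\label{prop:G}
A versal unfolding of a degenerate singularity has the following properties, for $\sE$ small enough.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3\parindent]
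\item The map $\epsilon\mapsto(P_0,\dots,P_k)$ is a submersion.
\item There is a holomorphic arc $z(\tau)$ in $\{P=0\}$, with $z(0)=(0,0)$, such that $z(\tau)$ is a nodal double pole for all small $\tau\neq0$.
\item The eigenvalues of $A$ are in general position on an open dense subset of the manifold $\{P=\partial_xP=0\}$.
\item $(M_1,M_2)\in\cU$ at generic points of $\tilde\sE$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\epsilon\in\sE$ and $G\in\GL_n(\cB_1)$, put
\begin{equation}\label{eq:Psi}
\Psi(\epsilon,G)=\big(P,\ GAG^{-1}+P\,\partial_xG\,G^{-1}\big).
\end{equation}
The values of $\Psi$ are pairs $(p,B)$ of a monic polynomial of degree $k+1$ and a matrix in $\gl_n(\cB_0)$. By versality and Lemma~\ref{lem:fredholm}, the differential of $\Psi$ at $(0,I)$ is Fredholm and surjective. After shrinking $\sE$, the map $\Psi$ is a submersion at every $(\epsilon,I)$, and it has holomorphic local sections there. This gives (G1). It also gives (G3), because we can perturb $A$ by any small constant matrix while keeping $P$ fixed.

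For (G2) we may assume $\lambda_0=0$. There are a non-zero column $v$ and a non-zero row $w$ with
\[
A_0(0)v=0,\qquad wA_0(0)=0,\qquad wv=0,\qquad w\,\partial_xA_0(0)\,v=0 .
\]
Indeed, if $A_0(0)$ has corank $1$, its adjugate has the form $vw$, and the last two equations say that $\partial_\lambda\chi=\partial_x\chi=0$. If the corank is larger, they are two bilinear equations on a product of projective spaces of positive dimensions, so they have a common solution.

In a suitable basis, therefore, the first column and the second row of $A_0$ are $O(x)$, and their common entry is $O(x^2)$. These conditions are linear, and any matrix satisfying them has a spectral curve singular at $(0,0)$. They hold for the constant matrix $B_*=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}\oplus\diag(1,\dots,n-2)$. Hence the system given by
\[
p=x^2(x-\tau)^{k-1},\qquad B=(1-\tau)A_0+\tau B_*
\]
has a nodal pole at $x=0$ for all but finitely many $\tau$. A section of $\Psi$ turns it into the required arc.

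Suppose (G4) fails, so that $(M_1,M_2)$ never lies in $\cU$. Fix $p$ with simple roots close to $0$. The monodromy pair of $p\,\partial_xy=By$ is an entire function of $B$. It lies outside $\cU$ for all $B$ near $A_0$, and hence for all $B$. But for polynomials $B$ of degree at most $k$, the monodromy map is a submersion at $B=0$, its differential being $2\pi\ii$ times the residues. This is a contradiction.
\end{proof}

\subsection{Conjugacy of the monodromies}

\begin{proposition}\label{prop:monodromy}
If a family satisfying \textup{(G1)--(G4)} is formally equivalent to another analytic family, then their monodromy representations are conjugate for generic $\epsilon$.
\end{proposition}

\begin{proof}
By (G2) and Proposition~\ref{prop:propagation}, the families are formally equivalent at some nodal pole. Near it, divide both systems by a unit and translate $x$ by a function of $\epsilon$, so that $P$ becomes $x^2-t^2$. By (G1), the function $t^2$ is part of a coordinate system $(t^2,\zeta)$ on $\sE$ centered at this parameter value.

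Fix a direction $\varphi$ as in \S\ref{sec:nodal}. The functions $F,F'$ are meromorphic in $(t,\zeta)$ for small $t\neq0$ and small $\zeta$. By Proposition~\ref{prop:nodal} they agree along every curve $\zeta=t^2v$, $v\in\C^{\ell-1}$. So $F=F'$ identically.

By (G3) there is a ball of values of $\zeta$, as close to $0$ as we wish, for which the eigenvalues at $x=t=0$ are in general position. Number them so that $\lambda_1,\lambda_2$ come from the double eigenvalue. A direction close to $\varphi$ gives an admissible order that refines the order of the clusters. For this order, \eqref{eq:a} gives
\[
F=d_1+d_2+h_{12}.
\]
So $h_{12}=h'_{12}$. By (G4), Proposition~\ref{prop:nonres} applies for generic $\zeta$ in the ball. Choose the standard loops so that the first two encircle the colliding poles. Then
\begin{equation}\label{eq:pair}
\tr w(M_1,M_2)=\tr w(M_1',M_2')\qquad\text{for all words }w
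\end{equation}
on an open set. Hence \eqref{eq:pair} holds on $\tilde\sE$, and also after any Hurwitz moves.

At a generic point the pair $(M_1,M_2)$ is irreducible, by Lemma~\ref{lem:U}(b). After a conjugation we may thus assume $M_1'=M_1$ and $M_2'=M_2$. Put $g=M_1M_2$ and let $j\geq3$. Full twists of the first two loops replace $M_2$ by $g^NM_2g^{-N}$. Further Hurwitz moves bring this matrix and $M_j$, unchanged, to the first two places. So \eqref{eq:pair} gives
\[
\tr\big(g^NM_2^pg^{-N}(M_j-M_j')\big)=0\qquad\text{for all }N,p\in\Z .
\]
By Lemma~\ref{lem:U}(b), $M_j=M_j'$.
\end{proof}

\subsection{Analytic equivalence}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The non-degenerate case is Theorem~\ref{thm:smooth}. Let $\nabla_0$ be degenerate. By Lemma~\ref{lem:regular} we may assume $(n,k)\neq(2,1)$. Consider a family formally equivalent to the versal one. By (G4) and braiding, all the $M_j$ generically have simple spectra. Proposition~\ref{prop:monodromy} and Lemma~\ref{lem:intertwiner} give a convergent solution $T$ of \eqref{eq:L}, and it remains to show that $\Delta(0)\neq0$.

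Suppose $\Delta(0)=0$. Then $\Delta$ vanishes on an irreducible hypersurface germ $\mathsf H\subset\sE$. The generic rank of $T$ over $\mathsf H$ is neither $0$ nor $n$. By \eqref{eq:L}, its kernel over $\mathsf H$ is invariant under the first connection. This kernel is a saturated subsheaf of some rank $0<\rho<n$, so over the smooth part of $\mathsf H$ it is a subbundle outside a set of codimension $2$. It is therefore a subbundle over the whole closed disc near a generic point $\epsilon_1\in\mathsf H$.

Near $\epsilon_1$, make a holomorphic gauge transformation adapted to this subbundle. Then the lower left block $A_{21}$ of $A$ vanishes for $\epsilon\in\mathsf H$. The map \eqref{eq:Psi} is still a submersion at $(\epsilon_1,I)$ in the new gauge. Taking lower left blocks in its differential, we see that the derivatives $\partial_{\epsilon_i}A_{21}$ span the cokernel of
\[
U\longmapsto P\,\partial_xU-A_{22}U+UA_{11}.
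\]
These derivatives span a space of dimension at most $1$, since $A_{21}$ vanishes on a smooth hypersurface. By Lemma~\ref{lem:fredholm}(a), the cokernel has dimension at least $k\rho(n-\rho)\geq2$. This contradiction shows that $T$ is an analytic equivalence.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:few}]
By Sard's theorem, almost every subspace $\sL$ is transverse, away from $0$, to the members of any given countable collection of real submanifolds of $\sE$. The exceptional sets in (G3) and (G4) lie in countable unions of submanifolds of smaller dimension. So (G3) and (G4) pass to almost every $\sL$, and so does (G1) because $\ell'\geq k+1$.

For (G2), consider the germ
\[
\{(\lambda,x,\epsilon):P=\partial_xP=\chi=\partial_\lambda\chi=\partial_x\chi=0\}.
\]
Let $\Sigma$ be an irreducible component that contains the lift of the arc of (G2). It is finite over $\sE$ and has dimension at least $\ell-3$. Its non-nodal points form a proper analytic subset. The part of $\Sigma$ above $\sL$ has dimension at least $\dim\Sigma+\ell'-\ell\geq1$. For almost every $\sL$, the non-nodal points above $\sL\smallsetminus\{0\}$ form a set of smaller dimension. This provides the arc.

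Proposition~\ref{prop:monodromy} and Lemma~\ref{lem:intertwiner} now give a solution $T$ over $\sL$. If $\Delta(0)=0$, there is a curve through $0$ along which $\Delta$ vanishes and $T$ does not vanish identically. Restrict $T$ to this curve, divide it by the highest possible power of the curve parameter, and set this parameter to $0$. The result is a non-zero morphism $\nabla_0\to\nabla_0'$ with zero determinant. Its kernel contradicts irreducibility.
\end{proof}

Rigidity persists when changes of the variable $x$ are allowed. As in \cite{Klimes2}, a \emph{gauge--coordinate equivalence} combines a gauge transformation with an invertible substitution $x'=\phi(x,\epsilon)$, $\phi(0,0)=0$, such that $P'\circ\phi$ is $P$ times a unit.

\begin{corollary}
For the rigid families of Theorems~\ref{thm:main} and \ref{thm:few}, formal gauge--coordinate equivalence to an analytic family implies analytic gauge--coordinate equivalence.
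\end{corollary}

\begin{proof}
By (G1) the divisor $\{P=0\}$ is smooth. The restriction of the formal substitution $\hat\phi$ to it is a root of the monic polynomial $P'$, so it converges. Choose a convergent $\phi\equiv\hat\phi\pmod P$. It is invertible because $k\geq1$. After this change of variable, $P'=P$ and $\hat\phi=x+P\hat f$.

Such a substitution acts as a gauge transformation, as in \cite[Lemma 3.6]{Heu}. Namely, put $x_s=x+sP\hat f$. Then $P(x_s,\epsilon)/P$ is a formal unit, and the equation
\[
\partial_sG_s=\frac{P\hat f}{P(x_s,\epsilon)}\,A'(x_s,\epsilon)\,G_s,\qquad G_0=I,
\]
can be solved modulo each power of the maximal ideal. The matrix $G_1$ is a formal gauge equivalence between the second family and its pullback by $\hat\phi$. So the two families are formally gauge equivalent, and rigidity applies.
\end{proof}

\section{Unfoldings of \texorpdfstring{$\fsl_2(\C)$}{sl(2,C)}-connections}\label{sec:sl2}

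Let $A=\begin{psmallmatrix}0&1\\Q&0\end{psmallmatrix}$ and $Q_0=Q(\cdot,0)$, with $0<m=\ord_0Q_0<2k$.

\subsection{Formal theory}

\begin{lemma}\label{lem:nf}
The formal endomorphisms of the family are the scalars in $\C[[\epsilon]]$. The family is formally equivalent to a unique formal companion system with
\begin{equation}\label{eq:nf}
\hat Q=\sum_{j<k+m}\hat q_j(\epsilon)x^j,\qquad \hat q_j\in\C[[\epsilon]].
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=x^{k+1}\partial_x$. For $U=\begin{psmallmatrix}a&b\\c&-a\end{psmallmatrix}$, the entries $(1,2)$, $(1,1)$ and $(2,1)$ of $\cD U$ are
\[
\theta b+2a,\qquad \theta a-c+bQ_0,\qquad \theta c-2Q_0a .
\]
The first two can be prescribed by the choice of $a$ and $c$. When they vanish, the third equals $2Q_0\theta b+b\,\theta Q_0-\frac12\theta^3b$. For $b=x^j$, its leading term is a non-zero multiple of $(2j+m)x^{k+m+j}$. So $\cD$ is injective on $\fsl_2(\C[[x]])$, and
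\begin{equation}\label{eq:split}
\fsl_2(\C[[x]])=\cD\,\fsl_2(\C[[x]])\ \oplus\ \C[x]_{<k+m}\begin{psmallmatrix}0&0\\1&0\end{psmallmatrix}.
\end{equation}

The trace of an endomorphism is independent of $x$. The terms of lowest order in $\epsilon$ of its traceless part lie in $\ker\cD$, so this part vanishes.

At $\epsilon=0$, existence and uniqueness of \eqref{eq:nf} follow from \cite[Theorem 2.7]{Klimes2}: for $0<m<2k$, the jet of $Q_0$ of order $k+m-1$ is a complete formal invariant. We may thus assume that $Q_0$ is in normal form. If $U$ is traceless and homogeneous of degree $N\geq1$ in $\epsilon$, the transformation $\exp U$ adds $\cD U$ to $A$, modulo terms of higher degree in $\epsilon$. So \eqref{eq:split} gives existence by induction on $N$. An equivalence between two normal forms can be scaled to have determinant $1$ and to equal $I$ at $\epsilon=0$. The same induction then shows that it is the identity.
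\end{proof}

\subsection{Convergence}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:sl2}]
Add a parameter that translates $x$ in both families and in $\hat T$. Then $P_0,\dots,P_k$, $Q(0,\epsilon)$ and $\partial_xQ(0,\epsilon)$ are part of a coordinate system on $\sE$. Take an arc along which
\[
P=x^2(x-\tau)^{k-1},\qquad Q(0,\epsilon)=\partial_xQ(0,\epsilon)=0 .
\]
By Proposition~\ref{prop:propagation}, the families are formally equivalent at the double pole $x=0$ for some small $\tau\neq0$. By Lemma~\ref{lem:regular}, they are analytically equivalent near that point. Thus $\tr M_1M_2=\tr M_1'M_2'$ on an open subset of $\tilde\sE$.

By braiding, the traces of $M_iM_j$ and of $M_iM_jM_lM_j^{-1}$ agree for $i<j<l$. The traces of the $M_i$ agree by \eqref{eq:chi}.

Next, take parameters near the chosen point of the arc with
\[
P=x(x-s)(x-\tau)^{k-1},\qquad Q(0,\epsilon)=0,\qquad \partial_xQ(0,\epsilon)=c\neq0,
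\]
and let $s\to0$. The monodromy $M_2$ at $0$ is unipotent. The exponents at $s$ are asymptotic to non-zero multiples of $s^{-1/2}$, so $\tr M_1$ is unbounded along a suitable ray, while $\tr M_1M_2$ stays bounded. If the pair were reducible, these two traces would be equal. Hence the monodromy is generically irreducible. By braiding, none of the functions $\tr M_j$ is constant.

In $\SL_2(\C)$ one has the identity
\[
\tr Y\,\tr(XYZ)=\tr(XYZY^{-1})+\tr(XY)\tr(YZ)+\tr(XZ)-\tr X\,\tr Z .
\]
It shows that the traces of the products $M_iM_jM_l$ agree as well. Traces of increasing products of at most three generators determine an $\SL_2(\C)$-character. So the two representations are generically conjugate.

Lemma~\ref{lem:intertwiner} gives a convergent solution $T\neq0$ of \eqref{eq:L}. By Lemma~\ref{lem:nf}, $T=\hat c\,\hat T$ with $\hat c\in\C[[\epsilon]]$. Since $\hat c^{\,2}=\det T$ converges, $\hat c$ converges, and so does $\hat T=T/\hat c$.
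\end{proof}

\begin{corollary}\label{cor:nf}
Two families as in Theorem~\ref{thm:sl2}, with the same $P$, are analytically equivalent if and only if they have the same formal normal form \eqref{eq:nf}. The normal form converges if and only if the family is analytically equivalent to a companion system whose coefficient is a polynomial in $x$ of degree less than $k+m$.
\end{corollary}

\begin{proof}
The determinant of a formal equivalence between traceless families depends only on $\epsilon$, so it can be normalized to $1$. Apply Theorem~\ref{thm:sl2} and Lemma~\ref{lem:nf}.
\end{proof}

\begin{example}[Heun's equation]
Let $k=m=2$ and
\[
P=x^3+\epsilon_1x+\epsilon_0,\qquad Q=\epsilon_2+\epsilon_3x+x^2+\gamma x^4,\qquad\gamma\in\C .
\]
At $\epsilon=0$ the scalar equation is $(x^3\partial_x)^2y=(x^2+\gamma x^4)y$. Its solutions grow at infinity like $x^{-1\pm\sqrt{1+\gamma}}$, so its monodromy has trace $2\cos2\pi\sqrt{1+\gamma}$. The normal form at $\epsilon=0$ is $\hat Q=x^2$, whose monodromy has trace $2$. Hence, whenever $\sqrt{1+\gamma}\notin\Z$, the formal normal form of this polynomial family diverges. For $m\leq1$, in contrast, the formal invariant $Q\bmod P$ always converges.
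\end{example}

\section{Appendix}

\subsection{Formal invariants in the non-degenerate case}

The following extends the formal classifications of \cite{LR,HLR} and \cite[Theorem 6.1]{Klimes2}.

\begin{theorem}\label{thm:smooth}
Let \eqref{eq:family} be any unfolding of a non-degenerate singularity. Another family with the same $P$ is formally equivalent to it if and only if $\chi\equiv\chi'\pmod P$. The unfolding is not formally rigid.
\end{theorem}

\begin{proof}
Necessity is \eqref{eq:chi}. For sufficiency, note that a transformation $I+U$ adds
\begin{equation}\label{eq:action}
\big(P\,\partial_xU-[A,U]\big)(I+U)^{-1}
\end{equation}
to $A$. If $x$ has weight $1$ and $\epsilon$ has weight $2$, then $P\partial_x$ raises weights. So the usual recursion splits both families formally according to the eigenvalues at the origin. By uniqueness in Hensel's lemma, corresponding blocks have the same characteristic polynomial modulo $P$. We may therefore assume that there is a single block, with eigenvalue $0$. If its size $n$ is $1$, the equivalence is $\exp\int_0^x(A'-A)P^{-1}\dd x$.

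Let $n\geq2$. Non-degeneracy means $\ord_0\det A_0=1$, so the leading matrix is cyclic. Both families can then be brought to the same companion matrix modulo $P$, and $A'=A+PR$. Now give $x$ the weight $n$, the matrix unit $E_{ij}$ the weight $j-i$, and each $\epsilon_i$ a weight greater than $n(k+1)$. The lowest term of $P$ is $x^{k+1}$. The lowest term of $A$ is
\[
J=\sum_{i<n}E_{i,i+1}+cxE_{n1},\qquad c\neq0,\quad J^n=cxI,
\]
which has weight $1$.

Let $\epsilon^\alpha R_w$ be a term of lowest weight in $R$, where $R_w\in\gl_n(\C[x])$ is homogeneous of weight $w\geq1-n$. As $J$ is cyclic for every $x$, a matrix $Y\in\gl_n(\C[[x]])$ is a commutator with $J$ exactly when $\tr(YJ^i)=0$ for $0\leq i<n$. For $Y$ of weight $w$, only the index $i$ with $w+i=np$, $p\geq0$, gives a condition. For this index,
\[
\tr\big(\partial_x(J^{w+n})J^i\big)=(w+n)\,c\,(cx)^p\neq0 .
\]
Hence $R_w=\beta\,\partial_x(J^{w+n})-[J,W]$, with $\beta\in\C$ and $W$ a polynomial matrix of weight $w-1$. Put $U=\epsilon^\alpha(\beta A^{w+n}+PW)$. The term $\partial_x(PW)$ has weight at least $w-1+nk>w$, so \eqref{eq:action} equals $P\cdot(\epsilon^\alpha R_w+\text{terms of higher weight})$. Iterating, we obtain a formal equivalence.

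It remains to disprove rigidity. Either $A_0(0)$ has two different eigenvalues, or the whole system is one block with lowest term $J$. In the second case, the shearing by $\diag(x^{(i-1)/n})$ gives a leading matrix with simple spectrum and a pole of order $k+1-\frac1n>1$. In both cases $\nabla_0$ has at least two distinct exponential factors. By the Malgrange--Sibuya theorem \cite{BV}, its formal class contains both a system with trivial Stokes matrices and a system with a non-trivial one. One of them, $A_0'$, is not analytically equivalent to $A_0$. After applying a truncation of the formal equivalence, we have $A_0'=A_0+x^{k+1}R$ with $R$ convergent. The family $A+PR$ is then formally equivalent to $A$, but not analytically.
\end{proof}

\end{document}
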